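\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathfrak F}
\newcommand{\II}{\mathbf I}
\newcommand{\Dm}{\mathscr D_{\vec\mu}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of Beurling's theorem in Dirichlet-type spaces of order two]{Boundary values, the index of invariant subspaces, and the failure of Beurling's theorem in Dirichlet-type spaces of order two}
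\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Beurling-type theory of Richter, Sundberg and Aleman for Dirichlet-type spaces stops at order one. This answers a question of Kujur and Reza. We construct Dirichlet-type spaces of holomorphic functions on the disc on which the shift is a cyclic $3$-isometry with invariant subspaces of every index. The invariant subspace lattice of every operator on a separable Hilbert space occurs as an interval in the lattice of such a shift, and the corresponding allowable triples are dense. The proof uses a dichotomy which we establish for every shift-invariant Banach space of holomorphic functions on the disc in which the polynomials are dense: either all functions in the space have nontangential limits almost everywhere on a common set of positive measure, or the shift has invariant subspaces of every index. No contractivity or functional calculus is assumed.
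\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\D$ is the open unit disc, $\T$ is its boundary, and $\sigma$ and $dA$ are normalized arc length and normalized area. We write $\Hol(\D)$ for the holomorphic functions on $\D$, $\PP$ for the analytic polynomials, $\PP_N$ for those of degree at most $N$, $\mathcal D'$ for the distributions on $\T$, and $M_+(\T)$ for the finite positive measures on $\T$. The \emph{index} of a closed subspace $\mathcal M$ invariant under the shift $M_z$ is $\dim \mathcal M/\overline{z\mathcal M}$. A singly generated invariant subspace has index at most one.

For $\mu\in\mathcal D'$, $k\ge0$ and $f\in\PP$, put
\begin{equation}\label{eq:Dmuk}
D_{\mu,k}(f)=\sum_{n,l\ge0}\binom{n\wedge l}{k}\hat f(n)\overline{\hat f(l)}\,\hat\mu(l-n).
\end{equation}
If $k\ge1$ and $\mu$ is a measure with Poisson integral $P_\mu$, this is the weighted Dirichlet integral
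\begin{equation}\label{eq:area}
D_{\mu,k}(f)=\frac1{k!(k-1)!}\int_\D|f^{(k)}(z)|^2P_\mu(z)(1-|z|^2)^{k-1}\,dA(z),
\end{equation}
see \cite[Lemma 3.2]{Rydhe}. A tuple $\vec\mu=(\mu_0,\dots,\mu_m)$ is \emph{allowable} if $\norm f_{\vec\mu}^2=\sum_kD_{\mu_k,k}(f)$ satisfies $0\le\norm{zf}^2_{\vec\mu}\le C\norm f^2_{\vec\mu}$ on $\PP$, and \emph{normalized} if $\norm1_{\vec\mu}=1$. The associated completion of $\PP$ is the Dirichlet-type space $\Dm$, and we call $m$ its order.

These spaces are models for higher order isometries. Let $\beta_n(T)=\sum_{j=0}^n(-1)^{n-j}\binom njT^{*j}T^j$. An operator $T$ is an $n$-isometry if $\beta_n(T)=0$ \cite{AS}. Rydhe \cite[Theorem 3.1]{Rydhe} proved that if $T$ is an $(m+1)$-isometry with cyclic unit vector $e$, then
\begin{equation}\label{eq:model}
\hat\mu_j(k)=\overline{\hat\mu_j(-k)}=\langle\beta_j(T)e,T^ke\rangle,\qquad k\ge0,\quad 0\le j\le m,
\end{equation}
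defines a normalized allowable tuple, with $\mu_m\in M_+(\T)$ and $\norm{f(T)e}=\norm f_{\vec\mu}$. Kujur and Reza \cite{KR} let $\mu_m$ be a measure on $\overline\D$, and in this way modelled all cyclic Dirichlet type operators of order $m$.

In order one the invariant subspaces have a rigid structure. An analytic cyclic operator of this class is the shift on a space $D(\mu)$. Each nonzero invariant subspace of $D(\mu)$ has index one, is generated by its wandering vector $\varphi$, and equals $\varphi D(\mu_\varphi)$ for another measure $\mu_\varphi$. This Beurling-type theorem is due to Richter \cite{Ri88,Ri91} and Richter and Sundberg \cite{RS} for measures on $\T$, and to Aleman \cite[Chapter IV]{Aleman} in general. Kujur and Reza \cite[Section 6]{KR} ask whether the invariant subspaces of $\Dm$ admit an analogous description for an arbitrary allowable tuple.

The known positive results in higher order assume that the operator is expansive. Wandering subspace theorems were obtained in \cite{GGR} under further operator inequalities, and Suciu \cite{Suciu} recently proved one for all invariant subspaces of an expansive $3$-concave operator with finite-dimensional cokernel. Without expansivity, the wandering vector of an analytic cyclic $3$-isometry need not be cyclic \cite{ACT}. That example does not address the basic question of whether invariant subspaces have index one, or even finite index.

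We show that they need not. Our first main result locates the obstruction in the boundary behaviour of the functions, and it holds far beyond Dirichlet-type spaces.

\begin{theorem}\label{thm:index}
Let $X$ be a Banach space continuously contained in $\Hol(\D)$, such that $zX\subset X$ and $\PP$ is a dense subspace of $X$. Then at least one of the following holds.
\begin{itemize}
\item[\rm(a)] There is a set $E\subset\T$ with $\sigma(E)>0$ such that every $f\in X$ has a finite nontangential limit at almost every point of $E$.
\item[\rm(b)] For every $r\in\{1,2,\dots,\infty\}$, the operator $M_z$ on $X$ has an invariant subspace of index $r$.
\end{itemize}
In particular, {\rm(b)} holds if $X$ contains one function that is unbounded on almost every radius.
\end{theorem}

Invariant subspaces of arbitrary index were found in the Bergman space by Apostol, Bercovici, Foias and Pearcy \cite{ABFP}. Other constructions, for Bergman spaces, weighted sequence spaces and further classes, appear in \cite{HRS,Borichev,AB}. The closest precedent for Theorem \ref{thm:index} is the work of Aleman, Richter and Sundberg \cite{ARS07,ARS09}. They relate nontangential limits to the index for Hilbert spaces on which $M_z$ is a contraction, and for the spaces $P^t(\mu)$. In their setting there is an $H^\infty$ functional calculus. A cyclic $3$-isometry other than an isometry is not even power bounded, so we need a theorem with no such hypothesis.

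Our second main result shows that alternative (a), which always holds for $D(\mu)$, can fail in order two.

\begin{theorem}\label{thm:main}
Let $(\omega_n)_{n\ge0}$ be positive numbers tending to $0$. There is a normalized allowable triple $\vec\mu\in(\mathcal D')^2\times M_+(\T)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Dm$ is a Hilbert space of holomorphic functions on $\D$, and $\sum_n\omega_n|\hat f(n)|^2\le C\norm f^2_{\vec\mu}$ for all $f\in\Dm$.
\item[\rm(ii)] $\Dm$ contains a function that is unbounded on almost every radius.
\item[\rm(iii)] $M_z$ is an analytic cyclic $3$-isometry on $\Dm$, and it has invariant subspaces of every index $1,2,\dots,\infty$.
\end{itemize}
Such triples are dense: given a normalized allowable $\vec\nu\in(\mathcal D')^2\times M_+(\T)$, $N\ge0$ and $\eps>0$, one can arrange that $|\hat\mu_j(k)-\hat\nu_j(k)|<\eps$ for $j=0,1,2$ and $|k|\le N$.
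\end{theorem}

Appending zeros to $\vec\mu$ gives an allowable tuple of any greater length. Hence for each $m\ge2$ the question of Kujur and Reza has a negative answer, even among spaces of holomorphic functions that are arbitrarily close to being contained in $H^2$. Their invariant subspaces need not be finitely generated. In fact the lattice is as complicated as a lattice of invariant subspaces can be.

\begin{corollary}\label{cor:universal}
Let $\vec\mu$ be as in Theorem \ref{thm:main}, and let $A$ be a bounded operator on a separable infinite-dimensional Hilbert space. There are invariant subspaces $\mathcal N\subset\mathcal M$ of $\Dm$ such that the compression of $M_z$ to $\mathcal M\ominus\mathcal N$ is similar to a nonzero multiple of $A$. Thus the invariant subspaces between $\mathcal N$ and $\mathcal M$ form a lattice isomorphic to that of $A$.
\end{corollary}

The idea behind Theorem \ref{thm:main} is already visible in the $3$-isometric form $\sum_n(1-n/p)^2|\hat f(n)|^2$. It is close to the Hardy norm at low frequencies, but it vanishes at $z^p$. To obtain (ii) we need infinitely many such degeneracies, whereas a quadratic polynomial can only have one double zero. The main step is therefore to show that a positive form of order two can be approximated, with its lower bounds preserved, by forms that have order zero on most of the circle. After that a new degeneracy can be created at a higher frequency.

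The paper is arranged as follows. Section 2 contains three lemmas on boundary values, and Theorem \ref{thm:index} is proved in Section 3. In Section 4 we study forms with smooth coefficients and show how to lower their order. Section 5 contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:universal}.

\section{Preliminaries on boundary values}

In this section and the next, $X$ is as in Theorem \ref{thm:index}. The operator $M_z$ is bounded by the closed graph theorem. Put $\Gamma(\zeta)=\{z\in\D:|\zeta-z|<2(1-|z|)\}$ and
\[
E_f=\Big\{\zeta\in\T:\sup_{\Gamma(\zeta)}|f|<\infty\Big\},\qquad f\in\Hol(\D).
\]
By Privalov's theorem \cite[Chapter XIV, \S1]{Zygmund}, $f$ has a finite nontangential limit at almost every point of $E_f$. The first lemma is a standard condensation of singularities.

\begin{lemma}\label{lem:saks}
If alternative {\rm(a)} fails, then there is $F\in X$ with $\sigma(E_F)=0$.
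\end{lemma}

\begin{proof}
Among all sequences $(f_n)$ in $X$, choose one for which $E=\bigcap_nE_{f_n}$ has least measure. The infimum is attained because a countable union of sequences is a sequence. Then $\sigma(E\setminus E_f)=0$ for every $f\in X$. Since (a) fails, $\sigma(E)=0$.

We may assume $\norm{f_n}_X\le2^{-n}$. Put $F_t=\sum_nt_nf_n$ for $t\in[0,1]^{\mathbb N}$, with the product of Lebesgue measures. The function $(t,\zeta)\mapsto\sup_{\Gamma(\zeta)}|F_t|$ is lower semicontinuous. If $\zeta\notin E_{f_n}$ and all coordinates other than $t_n$ are fixed, then $\zeta\in E_{F_t}$ for at most one value of $t_n$. By Fubini's theorem, $\sigma(E_{F_t})=0$ for almost every $t$.
\end{proof}

Let $\FF$ be the space of finitely supported complex measures on $\D$. For $y\in\FF$, let $\norm y_1$ be the total variation, let $\norm y_{X^*}$ be the norm of $f\mapsto\int f\,dy$ on $X$, and let
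\[
\norm y_*=\sup\Big\{\Big|\int h\,dy\Big|:h\in H^\infty,\ \norm h_\infty\le1\Big\}\le\norm y_1 .
\]
The next lemma is the familiar property of dominating sets \cite{BSZ}.

\begin{lemma}\label{lem:dominating}
Let $e\in\FF$ and $\eps>0$.
\begin{itemize}
\item[\rm(i)] There is $\nu\in\FF$ with $\norm\nu_1\le\norm e_*$ and $\norm{\nu-e}_*<\eps$.
\item[\rm(ii)] If $e\ge0$, $\sigma(E_F)=0$ and $R>0$, there is a positive $\nu\in\FF$ supported in $\{|F|>R\}$ with $\nu(\D)=e(\D)$ and $\norm{\nu-e}_*<\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Point evaluations are weak-star continuous on $H^\infty$, so $(\FF,\norm\cdot_*)$ is a subspace of the predual $L^1/H^1_0$. By the Hahn--Banach theorem, the closed absolutely convex hull of $\{\delta_\lambda:\lambda\in\D\}$ is the unit ball of the predual. This gives (i).

Almost every point of $\T$ is a nontangential limit of points of $\Lambda=\{|F|>R\}$. Hence $\sup_\Lambda\Re h=\sup_\D\Re h$ for every $h\in H^\infty$. By the Hahn--Banach theorem, each probability measure in $\FF$ lies in the closed convex hull of $\{\delta_\lambda:\lambda\in\Lambda\}$. This gives (ii).
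\end{proof}

\begin{lemma}\label{lem:unbounded}
Suppose that there are $u_s\in\PP$ with $\norm{u_s}_X\to0$ and $\sigma\{\zeta\in\T:|u_s(\zeta)|>1/2\}\to1$. Then $X$ contains a function that is unbounded on almost every radius.
\end{lemma}

\begin{proof}
Let $r_0=0$, and suppose that polynomials $v_l$ and radii $r_l$ have been chosen for $1\le l<k$. Put $c=k+1+\sum_{l<k}\norm{v_l}_\infty$ and $v_k=2cu_s$. Take $s$ so large that $\norm{v_k}_X\le2^{-k}$, that $|v_k|\le2^{-k}$ on $\{|z|\le r_{k-1}\}$, and that $|v_k|>c$ on a subset of $\T$ of measure greater than $1-2^{-k}$. Then choose $r_k\in(r_{k-1},1)$ such that $S_k=\{\zeta\in\T:|v_k(r_k\zeta)|>c\}$ has measure greater than $1-2^{-k}$.

The sum $F=\sum_kv_k$ belongs to $X$, and $|F(r_k\zeta)|\ge k$ for $\zeta\in S_k$. Almost every $\zeta$ lies in all but finitely many $S_k$.
\end{proof}

\section{Invariant subspaces of arbitrary index}

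Fix $F\in X$ with $\sigma(E_F)=0$ and $\norm F_X\le1/2$. We shall use the successive approximation scheme of S.~Brown \cite{Brown}, in the matrix form of \cite{ABFP}. Every approximate functional will be a finitely supported measure. Its error can therefore be measured in $\norm\cdot_*$, although $H^\infty$ does not act on $X$.

The first lemma is a variant of Zenger's lemma \cite{Zenger}, which was combined with Brown's scheme in \cite{EP,AM}. Zenger's lemma comes from maximizing $\int\log|v|\,d\nu$. We maximize $\int\log(1+|v|^2)\,d\nu$ instead, and use $F$ to show that the resulting functional has small total variation.

\begin{lemma}\label{lem:zenger}
Let $R>1$, and let $\nu\in\FF$ be a positive measure of mass $a>0$ supported in $\{|F|>R\}$. There are $x\in\PP$ and $y\in\FF$ with
\[
\norm x_X\le2,\qquad\norm y_{X^*}\le a,\qquad\norm y_1\le a\kappa(R),\qquad\norm{\nu-xy}_1\le a\kappa(R),
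\]
where $\kappa(R)=R^{-1/2}+\log4\big/\log\frac{1+R^2}{1+R}$ tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $S=\supp\nu$, and let $\mathcal B\subset\C^S$ be the closure of the set of restrictions to $S$ of the unit ball of $X$. It is compact, convex and balanced. Let $v$ maximize $\Psi(v)=\int\log(1+|v|^2)\,d\nu$ over $\mathcal B$, and put
\[
y=\frac{\overline v}{1+|v|^2}\,\nu .
\]
Differentiating $\Psi$ along the segment from $v$ to $h\in\mathcal B$ gives $\Re\int h\,dy\le\int v\,dy\le a$. Hence $\norm y_{X^*}\le a$.

For $b,c\in\C$, subharmonicity and the symmetry in $b$ and $c$ give
\[
\int_\T\log(1+|b+\xi c|^2)\,d\sigma(\xi)\ge\max\{\log(1+|b|^2),\log(1+|c|^2)\}.
\]
We have $v/2+\xi F|_S\in\mathcal B$ for all $\xi\in\T$, and $\log(1+|v|^2/4)\ge\log(1+|v|^2)-\log4$. Averaging $\Psi(v)\ge\Psi(v/2+\xi F|_S)$ over $\xi$ therefore yields
\[
\int\log^+\frac{1+|F|^2}{1+|v|^2}\,d\nu\le a\log4 .
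\]
Consequently $\nu\{|v|^2\le R\}\le a\log4\big/\log\frac{1+R^2}{1+R}$, and so $\int(1+|v|^2)^{-1/2}d\nu\le a\kappa(R)$. Both $|y|$ and $\nu-vy=(1+|v|^2)^{-1}\nu$ are dominated by $(1+|v|^2)^{-1/2}\nu$.

Finally, the restrictions of polynomials of norm at most $1$ are dense in $\mathcal B$. By Lagrange interpolation they also contain a neighbourhood of $0$ in $\C^S$. Thus $v=x|_S$ for a polynomial $x$ of norm at most $2$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $e\in\FF$, let $Z\subset\D$ be finite, and let $\eps>0$. There are $x\in\PP$ and $y\in\FF$ such that
\begin{equation}\label{eq:step}
x|_Z=0,\qquad\norm y_1<\eps,\qquad\norm{xy-e}_*<\eps,
\end{equation}
and $\norm x_X\le20\norm e_*^{1/2}$, $\norm y_{X^*}\le2\norm e_*^{1/2}$.
\end{proposition}

\begin{proof}
We first show that if $e$ is positive, of mass $a$, then \eqref{eq:step} can be achieved with $\norm x_X\le5$ and $\norm y_{X^*}\le a$. We may assume $a>0$.

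There is a constant $C_Z$ with the following property: each $x_0\in\PP$ with $\norm{x_0}_X\le2$ agrees on $Z$ with some $q\in\PP$ satisfying $\norm q_X\le3$ and $\norm q_\infty\le C_Z$. Indeed, the restrictions $x_0|_Z$ form a bounded subset of $\C^Z$. Choose a finite, sufficiently fine net in it, and correct a member of the net by a Lagrange interpolation polynomial of norm at most $1$.

Take $R$ with $a(1+C_Z)\kappa(R)<\eps/2$. Let $\nu$ be given by Lemma \ref{lem:dominating}(ii), with $\norm{\nu-e}_*<\eps/2$. Apply Lemma \ref{lem:zenger} to $\nu$, obtaining $x_0$ and $y$, and put $x=x_0-q$. Then
\[
\norm{xy-e}_*\le\norm{x_0y-\nu}_1+C_Z\norm y_1+\norm{\nu-e}_*<\eps,
\]
and the other requirements are clear.

For general $e$ we may assume by scaling that $\norm e_*=1$. By Lemma \ref{lem:dominating}(i) there are positive $\nu_0,\dots,\nu_3\in\FF$, of total mass at most $2$, with $\norm{e-\sum_ki^k\nu_k}_*<\eps/4$. Apply the positive case to $\nu_0,\dots,\nu_3$ in turn. We obtain $x_k$ and $y_k$ such that $x_k$ vanishes on $Z$ and on $\supp y_l$ for $l<k$, and
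\[
\norm{x_ky_k-\nu_k}_*<\frac\eps8,\qquad\Big(1+\sum_{l<k}\norm{x_l}_\infty\Big)\norm{y_k}_1<\frac\eps{16}.
\]
Put $x=\sum_kx_k$ and $y=\sum_ki^ky_k$. Since $xy=\sum_ki^kx_ky_k+\sum_{l<k}i^kx_ly_k$, these have all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
If (a) fails, Lemma \ref{lem:saks} provides a function $F$ as above. A function that is unbounded on almost every radius serves equally well. We construct $x_j\in X$ and $y_k\in X^*$ with
\begin{equation}\label{eq:system}
y_k(z^nx_j)=4^{-j}\delta_{jk}\delta_{n0},\qquad j,k\ge1,\ n\ge0 .
\end{equation}

The construction proceeds in rounds. At the start of round $s$ we have $x_1,\dots,x_s\in\PP$ and $y_1,\dots,y_s\in\FF$ such that the measures
\[
e_{jk}=4^{-j}\delta_{jk}\,\delta_0-x_jy_k,\qquad 1\le j,k\le s,
\]
satisfy $\norm{e_{jk}}_*\le4^{-s}$. Here $\delta_0$ is the unit mass at the origin. For $s=1$ take $x_1=0$ and $y_1=0$.

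During round $s$ we treat the $s^2$ pairs $(j,k)$ one after another. For the pair $(j,k)$, let $e$ be the value of $e_{jk}$ at the start of the round, and let $Z$ be the union of the current supports of $y_1,\dots,y_s$. Take $x,y$ from Proposition \ref{prop:step}, and replace $x_j$ by $x_j+x$ and $y_k$ by $y_k+y$. Since $x|_Z=0$, the only changes are these: $xy$ is subtracted from $e_{jk}$, and for each $l$ the measure $x_ly$, formed with the previous $x_l$, is subtracted from $e_{lk}$. We have $\norm{xy-e}_*<\eps$ and $\norm{x_ly}_*\le\eps\norm{x_l}_\infty$, and $\eps$ is chosen after the $x_l$. So we can arrange that all $\norm{e_{jk}}_*\le4^{-s-1}$ at the end of the round. Adjoining $x_{s+1}=0$ and $y_{s+1}=0$ gives the starting position for round $s+1$.

In round $s$ each $x_j$ moves by at most $20s2^{-s}$ in $X$, and each $y_k$ by at most $2s2^{-s}$ in $X^*$. Hence they converge in norm. Since $|\int z^n\,de_{jk}|\le\norm{e_{jk}}_*\to0$, the limits satisfy \eqref{eq:system}.

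Let $\mathcal M$ be the invariant subspace generated by the first $r$ of the $x_j$, or by all of them if $r=\infty$. Each $y_k$ annihilates $\overline{z\mathcal M}$, so by \eqref{eq:system} the generators are linearly independent modulo $\overline{z\mathcal M}$. Their span is dense in the quotient. Thus $\mathcal M$ has index $r$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:unbounded}, alternative (b) holds whenever $\liminf_n\norm{z^n}_X=0$. Lacunary series with coefficients not in $\ell^2$ have nontangential limits almost nowhere. So the theorem also recovers the existence of invariant subspaces of every index in $\ell^p$ for $2<p<\infty$, due to Abakumov and Borichev \cite{AB}.
\end{remark}

\section{Smooth Dirichlet-type forms and lowering of the order}

For a Hermitian form $B$ we write $B[f]=B(f,f)$. \emph{Inequalities between forms always refer to their values on $\PP$.} Let $\II[f]=\norm f_2^2$ be the square of the $L^2(\sigma)$ norm. Two forms are \emph{$\eps$-close on $\PP_N$} if their values differ by at most $\eps\norm f_2^2$ there. A \emph{finite form} is a form $K\ge0$ on $\PP$ that depends on only finitely many Taylor coefficients. Finite forms will record the lower bounds that have to survive the construction.

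Let $\partial=-i\,d/d\theta$ on $\T$, so that $\partial z^n=nz^n$. A \emph{smooth form} is given by
\begin{equation}\label{eq:smooth}
L[f]=\int_\T\Big(a_2|\partial f|^2+a_1\Re(\overline f\,\partial f)+a_0|f|^2\Big)\,d\sigma,\qquad f\in C^\infty(\T),
\end{equation}
with real coefficients $a_0,a_1,a_2\in C^\infty(\T)$. It has \emph{order at most $k$} on an open set $G\subset\T$ if $a_j=0$ on $G$ for all $j>k$. Since $\partial(z^nf)=z^n(\partial f+nf)$, the function $n\mapsto L[z^nf]$ is a polynomial of degree at most two. The matrix of $L$ is
\begin{equation}\label{eq:matrix}
L(z^n,z^l)=nl\,\hat a_2(l-n)+\frac{n+l}2\,\hat a_1(l-n)+\hat a_0(l-n).
\end{equation}
With $d=|n-l|$, we have
\[
n\wedge l=\frac{n+l}2-\frac d2,\qquad\binom{n\wedge l}2=\frac{nl}2-\frac{d+1}2\cdot\frac{n+l}2+\frac{d(d+1)}4 .
\]
Compare \eqref{eq:Dmuk} with \eqref{eq:matrix}. For real $\nu\in C^\infty(\T)$ and $k=0,1,2$, we see that $D_{\nu,k}$ agrees on $\PP$ with a smooth form having $a_k=\nu/k!$ and $a_j=0$ for $j>k$. We identify $D_{\nu,k}$ with this smooth form.

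Call a family of Hermitian forms on $\PP$ \emph{uniformly regular} if there is $c:\Z\to[0,\infty)$ with $\sum_dd^2c(d)<\infty$ such that each member $B$ satisfies
\[
|B(z^n,z^l)|\le(1+n)(1+l)\,c(n-l),\qquad n,l\ge0 .
\]
A single smooth or finite form has such a bound. The next lemma is the IMS localization formula (see \cite[Section 3.1]{CFKS}), applied in the frequency variable.

\begin{lemma}\label{lem:ims}
Let a uniformly regular family, $N\ge0$ and $\eps>0$ be given. There are real Fourier multipliers $\Pi,\Pi'$ on $\PP$ such that $\Pi^2+\Pi'^2=I$, $\Pi$ has finite rank, $\Pi=I$ on $\PP_N$, and every $B$ in the family satisfies
\[
\big|B[f]-B[\Pi f]-B[\Pi'f]\big|\le\eps\norm f_2^2,\qquad f\in\PP .
\]
\end{lemma}

\begin{proof}
For $\delta>0$ put $\theta_n=\min\{\pi/2,\ \delta\log^+\frac{1+n}{1+N}\}$. Let $\Pi$ and $\Pi'$ have symbols $\cos\theta_n$ and $\sin\theta_n$. Since $|\log(a/b)|\le|a-b|/\sqrt{ab}$ for $a,b>0$, the matrix entries of the difference satisfy
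\[
|B(z^n,z^l)|\,\big(1-\cos(\theta_n-\theta_l)\big)\le\tfrac12\delta^2(n-l)^2c(n-l).
\]
So the difference is at most $\frac12\delta^2\sum_dd^2c(d)\,\norm f_2^2$ in absolute value. Take $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $(B_j)$ be a uniformly regular sequence converging entrywise to $B$. Suppose that $B\ge K+\gamma\II$, where $K$ is a finite form. Suppose also that for some $N$ and all large $j$,
\[
B_j[f]\ge\gamma\norm f_2^2,\qquad f\in z^N\PP .
\]
Then for each $\gamma'<\gamma$ we have $B_j\ge K+\gamma'\II$ for all large $j$.
\end{lemma}

\begin{proof}
Enlarge $N$ so that $K[f]$ depends only on $\hat f(0),\dots,\hat f(N)$. Apply Lemma \ref{lem:ims} with $\eps=(\gamma-\gamma')/2$. Then $K[\Pi f]=K[f]$ and $\Pi'f\in z^N\PP$. As $\Pi$ has finite rank, for large $j$ and all $f\in\PP$ we have
\[
B_j[\Pi f]\ge K[f]+\gamma\norm{\Pi f}_2^2-\eps\norm f_2^2,\qquad B_j[\Pi'f]\ge\gamma\norm{\Pi'f}_2^2 .
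\]
Add these inequalities and use Lemma \ref{lem:ims}.
\end{proof}

A form that is positive on $\PP$ need not be positive on $C^\infty(\T)$. The following substitute is enough for us.

\begin{lemma}\label{lem:hankel}
Let $L\ge0$ be a smooth form.
\begin{itemize}
\item[\rm(i)] For $\psi\in C^\infty(\T)$ there is $C$ such that $L[\psi f]\ge-C(N+1)^{-1}\norm f_2^2$ for all $N\ge0$ and $f\in z^N\PP$.
\item[\rm(ii)] If $L$ has order at most $k$ on an open set $G$, then $a_k\ge0$ on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be the part of $\psi f$ with negative frequencies. For $n\ge1$,
\[
|\hat g(-n)|\le\norm f_2\Big(\sum_{l\ge N+n}|\hat\psi(-l)|^2\Big)^{1/2}\le C(N+n)^{-4}\norm f_2 .
\]
Hence $\norm g_{C^2}\le C(N+1)^{-1}\norm f_2$. The function $\psi f-g$ is a $C^1$ limit of analytic polynomials, so
\[
0\le L[\psi f-g]=L[\psi f]-2\Re L(\psi f,g)+L[g].
\]
Integration by parts gives $|L(h,g)|\le C\norm h_2\norm g_{C^2}$, and (i) follows.

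For (ii), take a real $\psi\in C_c^\infty(G)$. Then $N^{-k}L[z^N\psi]\to\int a_k\psi^2d\sigma$ as $N\to\infty$. The limit is nonnegative by (i).
\end{proof}

We shall use cut-offs of the following kind. Given an open set $G\subset\T$, take $\vartheta\in C_c^\infty(G)$ with $0\le\vartheta\le\pi/2$ and $\vartheta=\pi/2$ on an open set $G_1$. The measure $\sigma(G\setminus G_1)$ can be made as small as we wish. Put $\chi=\sin\vartheta$ and $\psi=\cos\vartheta$. If $L$ has order at most one on $G$, then
\begin{equation}\label{eq:cut}
L[f]=L[\psi f]+\int_\T\chi^2\Big(a_1\Re(\overline f\,\partial f)+a_0|f|^2\Big)\,d\sigma .
\end{equation}
This holds because $\psi=1$ near each point where $a_2\ne0$, and $\partial\psi$ is purely imaginary.

We come to the main step. The leading coefficient of a positive form can be pushed onto a set of small measure without losing a given lower bound.

\begin{proposition}\label{prop:lower}
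Let $K$ be a finite form, and let $L\ge K$ be a smooth form. Suppose either that $k=2$ and $G=\T$, or that $k=1$ and $L$ has order at most one on the open set $G$. Given $N\ge0$ and $\eps>0$, there are a smooth form $L'\ge K$ and an open set $G'\subset G$ such that $\sigma(G\setminus G')<\eps$, $L'$ has order at most $k-1$ on $G'$, and $L'$ is $\eps$-close to $L$ on $\PP_N$.
\end{proposition}

\begin{proof}
\emph{Removing the leading term.} If $k=2$, put $\nu=2a_2$ and $G_1=\T$. If $k=1$, take cut-offs as above with $\sigma(G\setminus G_1)<\eps/2$, and put $\nu=\chi^2a_1$. In both cases $\nu\ge0$ by Lemma \ref{lem:hankel}(ii). The smooth form $B=L-D_{\nu,k}$ has order at most $k-1$ on $G_1$, and
\begin{equation}\label{eq:garding}
B[f]\ge-C_0\sum_n(1+n)^{k-1}|\hat f(n)|^2,\qquad f\in\PP .
\end{equation}
For $k=2$ this follows from \eqref{eq:matrix}, since $B$ has no second order term and $1+\frac{n+l}2\le(1+|n-l|)\sqrt{(1+n)(1+l)}$. For $k=1$, identity \eqref{eq:cut} shows that $B[f]=L[\psi f]+\int b|f|^2d\sigma$ with $b$ smooth, and Lemma \ref{lem:hankel}(i) applies.

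\emph{Restoring it with a damped weight.} Fix a small $\tau>0$. For $0<r<1$ put
\[
w_r(z)=\min\Big\{1,\ \frac{1-|z|}{1+|z|}\cdot\frac{1+r}{1-r}\Big\},
\]
and let $D^r$ be the form obtained from \eqref{eq:area} on replacing $P_\mu$ by $(P_\nu+\tau)w_r$. Since $w_r$ is radial, integration in polar coordinates gives
\[
D^r(z^n,z^l)=t_{nl}(r)\,D_{\nu+\tau,k}(z^n,z^l),\qquad 0\le t_{nl}(r)\le1,\qquad\lim_{r\to1}t_{nl}(r)=1 .
\]
Thus the forms $B_r=B+D^r+\tau\II$ are uniformly regular. As $r\to1$ they converge entrywise to $L+\tau D_{\sigma,k}+\tau\II\ge K+\tau\II$.

For $n\ge2$, the number $t_{nn}(r)$ is the mean of $w_r$ with respect to the probability measure proportional to $|z|^{2(n-k)}(1-|z|^2)^{k-1}dA$. This measure gives mass at least $(1-1/n)^n\ge1/4$ to the disc $|z|^2\le1-1/n$. On that disc $w_r\ge\min\{1,\frac1{4n(1-r)}\}$. Since $P_\nu\ge0$, it follows that
\[
D^r[f]\ge\frac\tau4\sum_{n\ge2}\frac1n\binom nk\min\Big\{n,\frac1{4(1-r)}\Big\}|\hat f(n)|^2 .
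\]
Together with \eqref{eq:garding}, this shows that $B_r[f]\ge\tau\norm f_2^2$ on $z^{N_1}\PP$, for some $N_1$ and all $r$ close to $1$. By Lemma \ref{lem:stable} we can fix $r$ such that $B_r\ge K$. By uniform continuity we may also require
\[
|P_\nu(\rho\zeta)-P_\nu(r\zeta)|\le\tau/2,\qquad r\le\rho<1,\ \zeta\in\T .
\]

\emph{Concentrating the weight.} The measure $(\nu+2\tau)\sigma$ is a weak-star limit of positive finitely supported measures, and each atom can be replaced by a narrow smooth bump. So there is a smooth $\nu'\ge0$ such that $\sigma(\supp\nu')<\eps/2$, the Fourier coefficients of $\nu'$ and $\nu+2\tau$ of index at most $N$ in modulus differ by at most $\tau$, and
\[
P_{\nu'}\ge P_\nu+\tfrac32\tau\quad\text{on }\{|z|\le r\}.
\]
For a nonnegative harmonic function $h$, the product $\frac{1+\rho}{1-\rho}h(\rho\zeta)$ is nondecreasing in $\rho$, as one checks on the Poisson kernel. For $r\le\rho<1$ we therefore have
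\[
P_{\nu'}(\rho\zeta)\ge w_r(\rho\zeta)P_{\nu'}(r\zeta)\ge w_r(\rho\zeta)\big(P_\nu(\rho\zeta)+\tau\big).
\]
Thus $P_{\nu'}\ge(P_\nu+\tau)w_r$ throughout $\D$, and so $D_{\nu',k}\ge D^r$.

Put $L'=B+D_{\nu',k}+\tau\II$ and $G'=G_1\setminus\supp\nu'$. Then $L'\ge B_r\ge K$, and $L'$ has order at most $k-1$ on $G'$. Finally, $L'-L=D_{\nu'-\nu,k}+\tau\II$. By \eqref{eq:Dmuk} this is at most $C_N\tau\II$ in absolute value on $\PP_N$, with $C_N$ depending only on $N$. It remains to take $\tau\le\eps/C_N$ at the outset.
\end{proof}

\section{A Dirichlet-type space of order two without boundary values}

Where a form has order zero, a small second order perturbation produces a polynomial of large modulus and small norm. This is the only step of the construction that has no counterpart for $2$-isometries.

\begin{lemma}\label{lem:well}
Let $K$ be a finite form, and let $L\ge K$ be a smooth form of order at most zero on an open set $G$. Given $N\ge0$ and $\eta,\eps>0$, there are a smooth form $L'$ and $u\in\PP$ such that
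\begin{itemize}
\item[\rm(i)] $L'\ge K+\frac\eta2\II$, and $L'$ is $2\eta$-close to $L$ on $\PP_N$;
\item[\rm(ii)] $\norm u_2\le1$ and $\sigma\{\zeta\in\T:|u(\zeta)|>1/2\}>\sigma(G)-\eps$;
\item[\rm(iii)] $L'[z^ju]\le2\eta$ for $j=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take cut-offs $\chi,\psi$ for $G$ with $\sigma(G\setminus G_1)<\eps/2$. For an integer $p\ge1$ put
\[
L_p[f]=L[\psi f]+\int_\T\chi^2a_0\Big|f-\frac1p\,\partial f\Big|^2d\sigma+\eta\norm f_2^2 .
\]
By \eqref{eq:cut},
\[
L_p[f]=L[f]+\eta\norm f_2^2+\int_\T\chi^2a_0\Big(\frac1{p^2}|\partial f|^2-\frac2p\Re(\overline f\,\partial f)\Big)\,d\sigma .
\]
So the $L_p$ are smooth forms, they are uniformly regular, and they converge entrywise to $L+\eta\II\ge K+\eta\II$. Lemma \ref{lem:hankel} gives $\chi^2a_0\ge0$. It also gives $L_p[f]\ge\frac34\eta\norm f_2^2$ on $z^{N_1}\PP$, for some $N_1$ independent of $p$. By Lemma \ref{lem:stable}, (i) holds for $L'=L_p$ when $p$ is large.

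Choose $\phi\in C_c^\infty(G_1)$ with $0\le\phi\le1$ and $\phi=1$ on a set of measure greater than $\sigma(G)-\eps$. Then $\psi\phi=0$ and
\[
\Big(1-\frac1p\,\partial\Big)(z^{p+j}\phi)=-\frac1p\,z^{p+j}(j\phi+\partial\phi).
\]
Hence $L_p[z^{p+j}\phi]\le\eta+O(p^{-2})$ for $j=0,1,2$. Let $u=\sum_{|n|\le p}\hat\phi(n)z^{p+n}\in\PP$. In the $C^1$ norm, $z^p\phi$ is $O(p)$ and $u-z^p\phi$ is $O(p^{-2})$. The coefficients of $L_p$ are bounded uniformly in $p$. So (ii) and (iii) hold for large $p$.
\end{proof}

The next lemma will ensure that the completion of $\PP$ in the limiting norm is a space of functions.

\begin{lemma}\label{lem:minorant}
Let $K$ be a finite form, let $L\ge K+\frac\eta2\II$ be a smooth form with $\eta>0$, and let $N\ge0$. There is a finite form $K'$ with
\[
K[f]+\frac\eta4\sum_{n\le N}|\hat f(n)|^2\le K'[f]\le L[f],\qquad f\in\PP,
\]
and $K'=L-\frac\eta4\II$ on $\PP_N$.
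\end{lemma}

\begin{proof}
Put $B=L-K-\frac\eta2\II\ge0$. Lemma \ref{lem:ims} gives a finite rank multiplier $\Pi$, with $\Pi=I$ on $\PP_N$ and $\norm{\Pi f}_2\le\norm f_2$, such that $B[f]\ge B[\Pi f]-\frac\eta4\norm f_2^2$. Take $K'[f]=K[f]+B[\Pi f]+\frac\eta4\norm{\Pi f}_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Increasing $\omega_n$ if necessary, we assume $\omega_n\ge1/(n+1)$. Let $\vec\nu$, $N$ and $\eps$ be given. For the existence statement alone, one may take $\vec\nu=(\sigma,0,0)$.

\emph{The induction.} Average $\norm{f(\xi\,\cdot)}^2_{\vec\nu}$ over $\xi\in\T$ against a Fej\'er kernel. By \eqref{eq:Dmuk}, this replaces each $\nu_j$ by a Fej\'er mean, and so it produces a smooth form $L_0\ge0$. Given $\eta\in(0,1)$, we choose the kernel so that $L_0$ is $\eta$-close to $\norm\cdot^2_{\vec\nu}$ on $\PP_{N_0}$, where $N_0=N+2$. Put $K_0=0$ and $\eta_s=4^{-s}\eta$.

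Suppose that we have an integer $N_{s-1}$, a finite form $K_{s-1}$ and a smooth form $L_{s-1}\ge K_{s-1}$. Apply Proposition \ref{prop:lower} with $k=2$ and then with $k=1$, each time with $\eta_s/3$ in place of $\eps$. Then apply Lemma \ref{lem:well} with the parameters $\eta_s$ and $\eta_s/3$. We obtain a smooth form $L_s\ge K_{s-1}+\frac{\eta_s}2\II$ which is $3\eta_s$-close to $L_{s-1}$ on $\PP_{N_{s-1}}$. We also obtain $u_s\in\PP$ with
\begin{equation}\label{eq:us}
\norm{u_s}_2\le1,\qquad\sigma\{|u_s|>1/2\}>1-\eta_s,\qquad L_s[z^ju_s]\le2\eta_s\quad(j=0,1,2).
\end{equation}
Choose $N_s>\max\{N_{s-1},\deg u_s+2\}$ so large that $\omega_n\le\eta_{s+1}$ for $n>N_s$. By Lemma \ref{lem:minorant} there is a finite form $K_s\le L_s$ with
\begin{equation}\label{eq:Ks}
K_s[f]\ge K_{s-1}[f]+\frac{\eta_s}4\sum_{n\le N_s}|\hat f(n)|^2,\qquad K_s=L_s-\frac{\eta_s}4\II\ \text{ on }\PP_{N_s}.
\end{equation}
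This completes the inductive step.

\emph{The limit form.} Since $3\sum_{t>s}\eta_t=\eta_s$, the limit $L=\lim L_s$ exists on $\PP$ and is $\eta_s$-close to $L_s$ on $\PP_{N_s}$, for each $s\ge0$. For every $f\in\PP$, the function $n\mapsto L[z^nf]$ is a polynomial of degree at most two, because this is true of each $L_s$. By \eqref{eq:Ks}, $K_s[f]$ increases to $L[f]$. By \eqref{eq:us}, \eqref{eq:Ks} and the choice of $N_s$, there is $c>0$ with
\begin{equation}\label{eq:limit}
L[f]\ge c\sum_n\omega_n|\hat f(n)|^2,\qquad L[z^ju_s]\le3\eta_s\quad(j=0,1,2).
\end{equation}

\emph{The norm.} For $0<\delta<1$ define
\begin{equation}\label{eq:norm}
\norm f^2=c_1\big(L[f]+\delta L[zf]+\delta L[z^2f]\big),
\end{equation}
with $c_1>0$ chosen so that $\norm1=1$. The nonnegative numbers $q(n)=L[z^nf]$ satisfy
\[
q(3)=q(0)-3q(1)+3q(2)\le q(0)+3q(2).
\]
Hence $\norm{zf}^2\le\max\{4,1/\delta\}\norm f^2$. Moreover $n\mapsto\norm{z^nf}^2$ is a polynomial of degree at most two. So $M_z$ extends to a bounded $3$-isometry on the completion $\mathcal H$ of $\PP$, with cyclic unit vector $1$. By Rydhe's theorem, $\mathcal H=\Dm$ for the normalized allowable triple \eqref{eq:model}, and $\mu_2\in M_+(\T)$.

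For $|k|\le N$, formula \eqref{eq:model} expresses $\hat\mu_j(k)$ as a fixed linear combination of inner products of monomials in $\PP_{N+2}$. The same combination gives $\hat\nu_j(k)$ from the inner product of $\vec\nu$. Taking first $\eta$ and then $\delta$ small, we obtain $|\hat\mu_j(k)-\hat\nu_j(k)|<\eps$.

\emph{The completion is a space of functions.} By \eqref{eq:limit} and $\omega_n\ge1/(n+1)$, the inclusion of $\PP$ extends to a continuous map $\iota:\mathcal H\to\Hol(\D)$. It intertwines $M_z$ with multiplication by $z$ and satisfies the estimate in (i). We must show that $\iota$ is injective.

Let $\widetilde K_s$ be defined by \eqref{eq:norm} with $K_s$ in place of $L$. These are finite forms bounded by $\norm\cdot^2$, and they converge to $\norm\cdot^2$ on $\PP$. Their continuous extensions therefore converge to $\norm\cdot^2$ on all of $\mathcal H$. On the other hand, $\widetilde K_s[x]$ is determined by finitely many Taylor coefficients of $\iota x$. If $\iota x=0$, then $\widetilde K_s[x]=0$ for all $s$, and so $x=0$. This proves (i), and it also shows that $\bigcap_nz^n\mathcal H=\{0\}$.

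Finally, $\norm{u_s}\to0$ by \eqref{eq:limit}. In view of \eqref{eq:us}, Lemma \ref{lem:unbounded} gives (ii). Theorem \ref{thm:index} then gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Let $\mathcal M$ be an invariant subspace of infinite index. The identity $\norm f^2=3\norm{zf}^2-3\norm{z^2f}^2+\norm{z^3f}^2$ shows that $M_z$ is bounded below. Hence $V=(M_z|_{\mathcal M})^*$ is surjective and has infinite-dimensional kernel. Caradus's theorem \cite{Caradus} states that such an operator is universal: there is a $V$-invariant subspace $\mathcal K\subset\mathcal M$ on which $V$ is similar to a nonzero multiple of $A^*$. Take $\mathcal N=\mathcal M\ominus\mathcal K$.
\end{proof}

\section{Concluding Remarks}

The shift in Theorem \ref{thm:main} is not similar to an expansive operator. Suppose that it were expansive in an equivalent Hilbert norm, and let $\varphi$ be a unit vector spanning $\ker M_z^*$. Iterating the orthogonal decomposition $f=c_0\varphi+zf_1$ would give $f/\varphi\in H^2$ for every $f$ in the space, including $f=1$. Every $f$ would then be a quotient of two $H^2$ functions, contrary to (ii). So our examples do not conflict with \cite{GGR,Suciu}, and they say nothing about tuples of positive measures with $\mu_0=\sigma$.

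Expansivity fails by as little as one likes, however. For an integer $h\ge1$, the equivalent norm $\big(\sum_{j<3h}\norm{z^jf}^2\big)^{1/2}$ again makes $M_z$ a $3$-isometry. Interpolate the quadratic $q(n)=\norm{z^nf}^2$ at $j$, $j+h$ and $j+2h$, and average over $0\le j<h$. This gives $|q(3h)-q(0)|\le Ch^{-1}\sum_{j<3h}q(j)$ with an absolute constant $C$. In the new norm, therefore, $\norm{M_z^*M_z-I}\le C/h$, and the invariant subspaces are unchanged.

Rydhe \cite[Section 1]{Rydhe} observed that in all his explicit examples of order $m$ with $\mu_m\ne0$, the norm dominates $D_{\sigma,m-1}$. Theorem \ref{thm:main} shows that nothing of this kind holds for general allowable triples, even when $\Dm$ is a space of holomorphic functions. Such a space need not lie in the Nevanlinna class.

Theorem \ref{thm:index} gives a necessary condition for a Beurling-type theorem in a function space $\Dm$ of any order: its elements must have nontangential limits on a common set of positive measure. We do not know whether this condition forces all nonzero invariant subspaces of $\Dm$ to have index one. The corresponding implication holds for a large class of contractive shifts \cite{ARS07}, but it fails for general weighted shifts \cite{Esterle}.

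\begin{thebibliography}{99}

\bibitem{AB} E. Abakumov and A. Borichev, \emph{Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces}, J. Funct. Anal. \textbf{188} (2002), 1--26.

\bibitem{AS} J. Agler and M. Stankus, \emph{$m$-isometric transformations of Hilbert space, I}, Integral Equations Operator Theory \textbf{21} (1995), 383--429.

\bibitem{Aleman} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, FernUniversit\"at Hagen, 1993.

\bibitem{ARS07} A. Aleman, S. Richter and C. Sundberg, \emph{Analytic contractions, nontangential limits, and the index of invariant subspaces}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3369--3407.

\bibitem{ARS09} A. Aleman, S. Richter and C. Sundberg, \emph{Nontangential limits in $P^t(\mu)$-spaces and the index of invariant subspaces}, Ann. of Math. (2) \textbf{169} (2009), 449--490.

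\bibitem{AM} C. Ambrozie and V. M\"uller, \emph{Invariant subspaces for polynomially bounded operators}, J. Funct. Anal. \textbf{213} (2004), 321--345.

\bibitem{ACT} A. Anand, S. Chavan and S. Trivedi, \emph{Analytic $m$-isometries without the wandering subspace property}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2129--2142.

\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, \emph{Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. \textbf{63} (1985), 369--404.

\bibitem{Borichev} A. Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. \textbf{505} (1998), 23--44.

\bibitem{BSZ} L. Brown, A. Shields and K. Zeller, \emph{On absolutely convergent exponential sums}, Trans. Amer. Math. Soc. \textbf{96} (1960), 162--183.

\bibitem{Brown} S. W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

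\bibitem{Caradus} S. R. Caradus, \emph{Universal operators and invariant subspaces}, Proc. Amer. Math. Soc. \textbf{23} (1969), 526--527.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger operators}, Springer, Berlin, 1987.

\bibitem{EP} J. Eschmeier and B. Prunaru, \emph{Invariant subspaces for operators with Bishop's property $(\beta)$ and thick spectrum}, J. Funct. Anal. \textbf{94} (1990), 196--222.

\bibitem{Esterle} J. Esterle, \emph{Toeplitz operators on weighted Hardy spaces}, St. Petersburg Math. J. \textbf{14} (2003), 251--272.

\bibitem{GGR} S. Ghara, R. Gupta and M. R. Reza, \emph{Analytic $m$-isometries and weighted Dirichlet-type spaces}, J. Operator Theory \textbf{88} (2022), 445--477.

\bibitem{HRS} H. Hedenmalm, S. Richter and K. Seip, \emph{Interpolating sequences and invariant subspaces of given index in the Bergman spaces}, J. Reine Angew. Math. \textbf{477} (1996), 13--30.

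\bibitem{KR} A. Kujur and M. R. Reza, \emph{Higher order weighted Dirichlet type spaces with poly-superharmonic weights and Dirichlet type operators of finite order}, arXiv:2509.19714.

\bibitem{Ri88} S. Richter, \emph{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. \textbf{386} (1988), 205--220.

\bibitem{Ri91} S. Richter, \emph{A representation theorem for cyclic analytic two-isometries}, Trans. Amer. Math. Soc. \textbf{328} (1991), 325--349.

\bibitem{RS} S. Richter and C. Sundberg, \emph{Multipliers and invariant subspaces in the Dirichlet space}, J. Operator Theory \textbf{28} (1992), 167--186.

\bibitem{Rydhe} E. Rydhe, \emph{Cyclic $m$-isometries and Dirichlet type spaces}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 733--756.

\bibitem{Suciu} L. Suciu, \emph{Hereditary Wold decompositions for expansive three-concave operators}, arXiv:2612.08316.

\bibitem{Zenger} C. Zenger, \emph{On convexity properties of the Bauer field of values of a matrix}, Numer. Math. \textbf{12} (1968), 96--105.

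\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric series}, Vol. II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
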